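\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\Tail}{{\rm Tail}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{The optimal H\"older exponent of fractional $p$-minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp order of dependence on the ellipticity ratio of the H\"older exponent in the nonlocal De Giorgi--Nash--Moser theorem, for all $n$, $s$ and $p$. We also extend that theorem to vector-valued minimizers.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much H\"older regularity a nonlocal equation with measurable coefficients forces on its solutions. Let $n\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$. We study local minimizers, in an open set $\Omega\subset\R^n$, of
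\[
\mathcal F(v):=\int_{\R^n}\int_{\R^n}K(x,y)|v(x)-v(y)|^p\dd x\dd y,
\]
where $K$ is symmetric, measurable, and satisfies
\begin{equation}\label{K}
1\le K(x,y)|x-y|^{n+sp}\le L .
\end{equation}
Any kernel with bounds $\lambda\le\Lambda$ takes this form, with $L=\Lambda/\lambda$, after division by $\lambda$. Minimizers are weak solutions of
\begin{equation}\label{eq}
\mathcal Lu(x):=P.V.\int_{\R^n}K(x,y)|u(x)-u(y)|^{p-2}(u(x)-u(y))\dd y=0\quad\text{in }\Omega .
\end{equation}

Di Castro, Kuusi and Palatucci \cite{DKP} proved that scalar solutions are locally H\"older continuous with some exponent depending on $n,s,p,L$. The case $p=2$ goes back to Kassmann \cite{Kas}, and Cozzi \cite{Coz} extended the theory to fractional De Giorgi classes. Much more is true when $K=|x-y|^{-n-sp}$; see for instance \cite{BLS,BT}. For measurable kernels, the natural quantity to look for is
\[
\alpha^*(L):=\sup\left\{\alpha\in(0,1):
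\begin{array}{c}\text{all scalar solutions, for all kernels}\\ \text{satisfying \eqref{K}, belong to }C^{0,\alpha}_{\rm loc}\end{array}\right\}.
\]

For linear second order equations, the corresponding exponent is $L^{-1/2}$ in the plane \cite{PS}. In higher dimensions it is at least $\exp(-c\sqrt L)$ \cite{BG}, and Guerra \cite{Gue} recently showed that this exponential decay does occur. The nonlocal problem was posed by Mosconi \cite{Mos}. For $p=2$ he proved $\alpha^*(L)\ge c_\delta L^{-1-\delta}$ for every $\delta>0$, and he left the case $\delta=0$ open. To our knowledge this is the best bound available so far, and it has no counterpart for $p\ne2$.

To state the results, we use the tail introduced in \cite{DKP},
\[
\Tail(u;x_0,r):=\left[r^{sp}\int_{\R^n\setminus B_r(x_0)}\frac{|u(y)|^{p-1}}{|y-x_0|^{n+sp}}\dd y\right]^{\frac1{p-1}},
\]
and we set
\[
\alpha_0:=\frac{(sp-n)_+}{p-1},\qquad
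\gamma:=\begin{cases}1/(p-1)&\text{if }sp<n,\\ 1/p&\text{if }sp=n,\\ 1&\text{if }sp>n.\end{cases}
\]

\begin{thm}[\bf H\"older continuity with the sharp exponent]\label{main}
There is $c_0=c_0(n,s,p)>0$ with the following property. Assume \eqref{K}, let $u$ be a scalar weak solution of \eqref{eq}, and put
\[
\alpha=\alpha_0+c_0L^{-\gamma}.
\]
Then $u\in C^{0,\alpha}_{\rm loc}(\Omega)$. If $B_{2r}(x_0)\subset\Omega$ and $0<\varrho\le r$, then
\begin{equation}\label{osc}
\osc_{B_\varrho(x_0)}u\le C\left(\frac\varrho r\right)^{\alpha}\left[\Tail(u;x_0,r)+\left(\fint_{B_{2r}(x_0)}|u|^p\dd x\right)^{\frac1p}\right],
\end{equation}
where $C=C(n,s,p,L)$.
\end{thm}

\begin{thm}[\bf Optimality]\label{opt}
There are $c_1$ and $L_0$, depending only on $n,s,p$, such that for every $L\ge L_0$ some kernel satisfying \eqref{K} admits a nonzero scalar weak solution in $\R^n$ which is positively homogeneous of degree $\alpha_0+c_1L^{-\gamma}$.
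\end{thm}

Consequently, for all $n$, $s$, $p$ and $L\ge1$,
\[
\alpha^*(L)-\frac{(sp-n)_+}{p-1}\ \asymp\ L^{-\gamma},
\]
with constants depending only on $n,s,p$. For $p=2$ and $2s<n$ this gives Mosconi's endpoint $1/L$, and shows that it is best possible. For $sp>n$ the exponent stays above $\alpha_0$, the homogeneity of the fundamental solution, which is larger than the Morrey exponent $s-n/p$.

Our method does not use the comparison principle, and much of it applies to maps $u:\R^n\to\R^N$. For such maps, with $K=|x-y|^{-n-sp}$, Behn, Diening, Nowak and Scharle \cite{BDNS} proved local boundedness and asked whether H\"older continuity holds. This is known when $sp=n$ (see \cite[Remark 1.4]{KNS}), and it follows from the Morrey embedding when $sp>n$. We give a positive answer for all $s$ and $p$, with measurable kernels.

\begin{thm}[\bf Systems]\label{sys}
Let $N\ge2$.
\begin{itemize}
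\item[(i)] Assume \eqref{K}. Every weak solution $u:\R^n\to\R^N$ of \eqref{eq} is locally H\"older continuous in $\Omega$ and satisfies \eqref{osc} with
\[
\alpha=c_0L^{-\max\{\frac1{p-1},\frac2p\}}.
\]
If $sp=n$, one can take $\alpha=c_0L^{-1/p}$. The constants $c_0=c_0(n,s,p)$ and $C$ do not depend on $N$.
\item[(ii)] Let $n=N=2$, $sp<2$ and $p>3$. For all large $L$, some kernel satisfying \eqref{K} admits a nonzero solution in $\R^2$ which is positively homogeneous of degree $c_1L^{-2/(p+1)}$, where $c_1=c_1(s,p)$.
\end{itemize}
\end{thm}

By Theorem \ref{opt}, the rate in (i) is optimal when $sp=n$, and when $sp<n$ and $p\le2$. Part (ii) shows that Theorem \ref{main} is false for systems in general. We do not determine the optimal rate for systems in the remaining ranges. Nor do we track the dependence of the constants on $s$.

Two lemmas carry the proofs. The first is a De Giorgi iteration that uses no Sobolev inequality. The superlinear gain comes instead from the \emph{upper} bound in \eqref{K}, which makes a small set interact weakly with itself.

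\begin{lemma}[\bf Level set lemma]\label{level}
Let $1\le q<p$. There is $\nu_0=\nu_0(n,s,p,q)>0$ with the following property. Let $v:B_1\to(-\infty,1]$ be measurable, and set
\[
D:=\{(x,y)\in B_1\times B_1:\ v(y)\ge v(x)-4|x-y|\}.
\]
Suppose that, for every $t\in[0,1/2)$, the function $w=(v-t)_+$ satisfies
\begin{equation}\label{lev}
\int_{B_1}w^q\dd x\le\nu_0\iint_D\min\{w(x),|x-y|\}^q\,|x-y|^{p-q-n-sp}\dd x\dd y .
\end{equation}
Then $v\le1/2$ almost everywhere.
\end{lemma}

The second lemma bounds the flux across a level set, linearly in $L$. It is the key to the case $sp>n$.

\begin{lemma}[\bf Flux lemma]\label{flux}
If $u$ is a scalar weak solution in $B_1$, then, with $c=c(n,s,p)$,
\[
\int_{B_{1/2}\cap\{u>0\}}\int_{\{u\le0\}}K(x,y)(u(x)-u(y))^{p-1}\dd y\dd x\le cL\int_{\R^n}\frac{u_+^{p-1}(y)}{(1+|y|)^{n+sp}}\dd y .
\]
\end{lemma}

Several ingredients come from earlier work. Truncating along a Lipschitz barrier, and keeping the favorable interaction between distant levels, are devices of Caffarelli, Chan and Vasseur \cite{CCV}; see also \cite{Coz}. Confining the image of a map to shrinking balls is an idea of Caffarelli \cite{Caf}, used for fractional systems in \cite{CD}. Section \ref{s:bdd} adapts the argument of \cite{BDNS} to measurable kernels. For $sp=n$ we use hole filling \cite{Wid}, with the constants tracked as in \cite{PS}. For $sp>n$ we combine truncations with the Morrey embedding, as is done for measure data problems. In that setting, Baroni \cite{Bar} recently obtained the exponent $(p-n)/(p-1)$ for local equations.

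Section \ref{s:pre} fixes the setting. Section \ref{s:fund} contains the proofs of the two lemmas and the basic reduction of oscillation. Local boundedness is proved in Section \ref{s:bdd} and the H\"older estimates in Section \ref{s:hol}. The examples are built in Section \ref{s:opt}.

\section{Preliminaries}\label{s:pre}

For a function $g$ we write $\delta g:=g(x)-g(y)$, and for $z\in\R^N$ we write $J(z):=|z|^{p-2}z$. Let $N\ge1$. A map $u:\R^n\to\R^N$ is a \emph{weak solution} in $\Omega$ if $u\in W^{s,p}_{\rm loc}(\Omega)$, if $|u|^{p-1}(1+|y|)^{-n-sp}\in L^1(\R^n)$, and if
\begin{equation}\label{weak}
\iint_{\R^n\times\R^n}K(x,y)\,J(\delta u)\cdot\delta\eta\dd x\dd y=0
\end{equation}
for all $\eta\in W^{s,p}(\R^n;\R^N)$ with compact support in $\Omega$. The integral converges absolutely. This class contains the solutions considered in \cite{DKP}.

If $u$ is a solution, $a\in\R$ and $z\in\R^N$, then $a\,u(x_0+r\,\cdot)+z$ is a solution for the kernel $r^{n+sp}K(x_0+rx,x_0+ry)$, which again satisfies \eqref{K}. For scalar $g$ and vector-valued $U$ we shall use the identity
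\begin{equation}\label{id}
\delta U\cdot\delta(gU)=\frac{g(x)+g(y)}2\,|\delta U|^2+\frac12\,\delta g\;\delta(|U|^2).
\end{equation}

We need the following standard facts on a ball $B$; see \cite{DPV}. The space $W^{s,p}(B)$ embeds in $L^{p^*}(B)$ for some $p^*>p$. If $sp>n$, then $|\delta g|^p\le c|x-y|^{sp-n}[g]^p_{W^{s,p}(B)}$ for $x,y\in B$ (Morrey's inequality).

\subsection{Notation}
The letter $c$ denotes positive constants, large or small, that depend only on $n,s,p$. Constants denoted by $C$ may also depend on $L$. Suprema and oscillations are essential ones, and the oscillation of a map is the diameter of its range. We put $a_\pm=\max\{\pm a,0\}$. The bracket in \eqref{osc} is denoted by $\mathcal M(u;x_0,r)$. Finally, we fix the cut-off function
\[
\psi(x):=\min\{1,(3-4|x|)_+\}.
\]
It is $4$-Lipschitz, equals $1$ in $B_{1/2}$, and vanishes outside $B_{3/4}$.

\section{Fundamental estimates}\label{s:fund}

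\begin{proof}[Proof of Lemma \ref{level}]
Here $c$ may also depend on $q$. Put $\sigma=\min\{1,p(1-s)/n\}$. By rearrangement,
\begin{equation}\label{rearr}
\int_A|x-y|^{p(1-s)-n}\dd y\le c|A|^\sigma\qquad\text{for all }A\subset B_1,\ x\in B_1 .
\end{equation}
Let $M=n+sp+q/\sigma$ and $t_j=1/2-2^{-j}$. Set $A_j=\{v>t_j\}$ for $j\ge2$, and $A_j=B_1$ for integers $j\le1$. It suffices to prove that
\begin{equation}\label{ind}
|A_j|\le2^{-M(j-1)}|B_1|\qquad\text{for all }j .
\end{equation}
This is clear for $j\le1$. Assume it for all indices up to some $j\ge1$, and let $w=(v-t_j)_+$.

Suppose that $w(x)>0$, that $(x,y)\in D$, and that $|x-y|\le2^{-i}$ with $-1\le i\le j$. Then $v(y)>1/2-5\cdot2^{-i}$, and so $y\in A_{i-3}$. On the shells $2^{-i-1}<|x-y|\le2^{-i}$ with $i<j$, we bound the minimum in \eqref{lev} by $w(x)$. For $|x-y|\le2^{-j}$, we bound it by $|x-y|$ and use \eqref{rearr}. This gives
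\begin{align*}
\int_{B_1}w^q\dd x
&\le c\nu_0\sum_{i=-1}^{j-1}2^{i(n+sp)}|A_{i-3}|\int_{B_1}w^q\dd x+c\nu_0|A_j|\,|A_{j-3}|^\sigma\\
&\le c\nu_0\int_{B_1}w^q\dd x+c\nu_0\,2^{-jq}|A_j| ,
\end{align*}
by the induction hypothesis, since $M>n+sp$ and $M\sigma\ge q$. For small $\nu_0$ the first term is absorbed. As $w>2^{-j-1}$ on $A_{j+1}$, we obtain $|A_{j+1}|\le c\nu_0|A_j|$. Choosing $\nu_0$ so that $c\nu_0\le2^{-M}$ proves \eqref{ind}.
\end{proof}

The next lemma treats equations and systems together. Define
\begin{equation}\label{kappa}
\kappa:=\begin{cases}p-1&\text{if }N=1\text{ or }p\le2,\\ p/2&\text{otherwise},\end{cases}
\qquad q:=p-\kappa,\qquad H(m):=m^\kappa+m^{p-1}.
\end{equation}

\begin{lemma}\label{shrink}
There is $\nu_1=\nu_1(n,s,p)>0$ with the following property. Let $u$ be a weak solution in $B_1$ with $|u|\le1$ in $B_1$, and put $m=(|u|-1)_+$. Suppose that $0<\eps\le1/8$ and
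\begin{equation}\label{small}
\eps^\kappa+\int_{\R^n\setminus B_1}\frac{H(m(y))}{|y|^{n+sp}}\dd y\le\frac{\nu_1}L .
\end{equation}
Then there is $z\in\R^N$ such that $|z|\le\eps/6$ and $|u-z|\le1-\eps/12$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the mean of $u$ over $B_1$. We claim that, for every unit vector $\xi$,
\begin{equation}\label{cap}
\bar u\cdot\xi\le1/2\quad\Longrightarrow\quad u\cdot\xi\le1-\eps/4\ \text{ a.e. in }B_{1/2}.
\end{equation}
The lemma then follows with $z=\eps\bar u/6$. Indeed, the bound $(u-z)\cdot\xi\le1-\eps/12$ follows from \eqref{cap} if $\bar u\cdot\xi\le1/2$, and from $|u|\le1$ otherwise. One then lets $\xi$ range over a countable dense set.

Fix $\xi$ with $\bar u\cdot\xi\le1/2$. By Markov's inequality for $1+u\cdot\xi$, the set $G=B_1\cap\{u\cdot\xi\le3/4\}$ has measure at least $|B_1|/7$. Put
\[
U=u+\xi,\qquad f=2-\tfrac12|U|^2,\qquad v=\psi-f/\eps .
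\]
In $B_1$ we have $f\ge1-u\cdot\xi\ge0$. For $t\in[0,1/2)$, let $w=(v-t)_+$ in $B_1$ and $w=0$ elsewhere. Note that $w(x)>0$ implies $|x|<3/4$ and $f(x)<\eps$.

We test \eqref{weak} with $w^qU$. By \eqref{id}, the integrand is $KI$, where
\[
I(x,y)=|\delta u|^{p-2}\left[\frac{w^q(x)+w^q(y)}2|\delta u|^2-\delta(w^q)\,\delta f\right].
\]
The function $I$ is symmetric, and it is nonnegative where $w(x)=w(y)$. Hence
\begin{equation}\label{bal}
\iint_PKI_+\dd x\dd y\le\iint_PKI_-\dd x\dd y,\qquad P:=\{(x,y):w(x)>w(y)\}.
\end{equation}

\emph{Step 1: the positive part.} Let $w(x)>0$ and $y\in G$. Then $f(y)\ge1/4$, so $w(y)=0$ and $-\delta f\ge1/8$. Since $|\delta f|\le2|\delta u|$, we get $|\delta u|\ge1/16$, and therefore $I\ge cw^q(x)$. It follows that
\begin{equation}\label{good}
\iint_PKI_+\dd x\dd y\ge c\int_{B_1}w^q\dd x .
\end{equation}

\emph{Step 2: a pointwise bound.} We show that
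\begin{equation}\label{alg}
I_-\le c\,(\delta f)_+^\kappa(\delta w)^q\qquad\text{if }(x,y)\in P\text{ and }|u(y)|\le2 .
\end{equation}
We may assume $I<0$. Then $\delta f>0$, so $f(y)<f(x)<1/8$. Observe also that
\[
\delta f=-\tfrac12\,\delta u\cdot(U(x)+U(y)).
\]
If $q=1$, we use $I_-\le|\delta u|^{p-2}\delta f\,\delta w$. When $p\le2$, the bound $\delta f\le3|\delta u|$ gives \eqref{alg}. When $N=1$ and $p>2$, at both points we have $\xi U\ge-1$ and $|U|^2>15/4$, hence $\xi U>1$. Thus $\delta f\ge|\delta u|$, which gives \eqref{alg}.

In the remaining case, $q=\kappa=p/2>1$. Put $X=w(x)|\delta u|^2$. Since $\delta(w^q)\le qw^{q-1}(x)\,\delta w$, Young's inequality yields
\[
I_-\le qX^{q-1}\,\delta f\,\delta w-\tfrac12X^q\le c\,(\delta f\,\delta w)^q .
\]

\emph{Step 3: the negative part.} Let $(x,y)\in P$ and $I<0$. If $y\in B_1$, then
\[
0<\delta w\le\delta v,\qquad \delta f>0,\qquad \delta v+\delta f/\eps=\delta\psi\le4|x-y| .
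\]
Hence $(x,y)\in D$, and \eqref{alg} gives
\[
I_-\le c\,\eps^\kappa|x-y|^{p-q}\min\{w(x),|x-y|\}^q .
\]
Now let $y\notin B_1$, so that $|x-y|\ge|y|/4$. If $m(y)\le1$, then $f(y)\ge2-(2+m(y))^2/2\ge-3m(y)$, and \eqref{alg} gives $I_-\le c(\eps^\kappa+m^\kappa(y))w^q(x)$. If $m(y)>1$, then $I=w^q(x)J(\delta u)\cdot U(x)$ gives $I_-\le c\,m^{p-1}(y)w^q(x)$.

Combining these bounds with \eqref{K}, \eqref{small}, \eqref{bal} and \eqref{good}, we find
\[
\int_{B_1}w^q\dd x\le c\nu_1\iint_D\frac{\min\{w(x),|x-y|\}^q}{|x-y|^{n+sp-p+q}}\dd x\dd y+c\nu_1\int_{B_1}w^q\dd x .
\]
For small $\nu_1$ this implies \eqref{lev}, so $v\le1/2$ by Lemma \ref{level}. In $B_{1/2}$ we therefore have $f\ge\eps/2$, and hence $|U|\le2-\eps/4$. This proves \eqref{cap}.
\end{proof}

\begin{rem}
The question in \cite[Section 3]{Mos} is phrased as a lower bound for the torsion function, and Lemma \ref{level} answers it in that form too. Let $u\ge0$ in $\R^n$ satisfy $\mathcal Lu\ge1$ weakly in $B_1$. Take $v=\psi-u/\eps$ and test with $w=(v-t)_+$. The estimates of Step 3, with $u$ in place of $f$, give \eqref{lev} with $q=1$ when $L\eps^{p-1}$ is small. Thus $u\ge cL^{-1/(p-1)}$ in $B_{1/2}$.
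\end{rem}

\begin{proof}[Proof of Lemma \ref{flux}]
By homogeneity, we may assume that the integral on the right equals $1$. Let $\tau=\frac12\min\{1,p(1-s)/n\}$ and $h>0$. Put
\[
V=1+u_+,\qquad \zeta=(\psi-\tfrac12V^{-\tau})_+,\qquad \eta=\min\{u_+/h,1\}\,\zeta .
\]
Testing \eqref{weak} with $\eta$ and using symmetry, we obtain
\begin{equation}\label{fb}
\iint_{\{\delta u>0\}}K(\delta u)^{p-1}(\delta\eta)_+\dd x\dd y=\iint_{\{\delta u>0\}}K(\delta u)^{p-1}(\delta\eta)_-\dd x\dd y .
\end{equation}
We have $\zeta\ge1/2$ in $B_{1/2}$, and $\eta=0$ on $\{u\le0\}$. By monotone convergence as $h\downarrow0$, it is therefore enough to bound the right side of \eqref{fb} by $cL$.

Suppose that $u(x)>u(y)$ and $\eta(y)>\eta(x)$. Then $y\in B_{3/4}$ and $u(y)>0$. The first factor of $\eta$ is nondecreasing in $u$, so
\[
0<\eta(y)-\eta(x)\le\zeta(y)-\zeta(x)\le4|x-y|-\tfrac12\big(V^{-\tau}(y)-V^{-\tau}(x)\big).
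\]
Thus $(\delta\eta)_-\le4|x-y|$ and $V^{-\tau}(y)-V^{-\tau}(x)\le8|x-y|$. The inequality $1-a\le(1-a^\tau)/\tau$, applied to $a=V(y)/V(x)$, now gives
\[
\delta u\le c\,V(x)V^\tau(y)|x-y| .
\]
The pairs with $x\in B_1$ therefore contribute at most
\[
cL\int_{B_1}V^{p-1}(x)\int_{B_1}V^{\tau(p-1)}(y)|x-y|^{p(1-s)-n}\dd y\dd x .
\]
This is at most $cL$. Indeed, $\int_{B_1}V^{p-1}\le c$, and the inner integral is bounded by H\"older's inequality with exponents $1/\tau$ and $1/(1-\tau)$, because $\tau<p(1-s)/n$.

For $x\notin B_1$ we use $\delta u\le u_+(x)$, $(\delta\eta)_-\le1$ and $|x-y|\ge|x|/4$. These pairs also contribute at most $cL$.
\end{proof}

\section{Local boundedness}\label{s:bdd}

The dependence on $L$ plays no role in this section. For $N=1$ the next result is contained in \cite{DKP}.

\begin{lemma}\label{bdd}
Let $N\ge1$, and let $u$ be a weak solution in $B_2$ with $\mathcal M(u;0,1)\le1$. Then
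\[
\sup_{B_1}|u|+\iint_{B_1\times B_1}K|\delta u|^p\dd x\dd y\le C .
\]
\end{lemma}

\begin{proof}
Let $1\le\rho<R\le3/2$ and $k\ge0$. Put $\vartheta=(1-k/|u|)_+$, with $\vartheta\equiv1$ if $k=0$. Let $0\le\phi\le1$ be a $2/(R-\rho)$-Lipschitz function which equals $1$ in $B_\rho$ and vanishes outside $B_{(\rho+R)/2}$. We test \eqref{weak} with $\eta=\phi^p\vartheta u$.

For $x,y\in B_R$ with $\phi(x)\ge\phi(y)$, write $\delta\eta=\phi^p(x)\delta(\vartheta u)+\delta(\phi^p)\vartheta(y)u(y)$. Since $\vartheta$ is a nondecreasing function of $|u|$, identity \eqref{id} and Young's inequality give
\[
J(\delta u)\cdot\delta\eta\ge\tfrac14\phi^p(x)(\vartheta(x)+\vartheta(y))|\delta u|^p-c\,\vartheta(y)|u(y)|^p|\delta\phi|^p .
\]
If $\phi(x)>0$ and $y\notin B_R$, then $|x-y|\ge c(R-\rho)|y|$ and
\[
|J(\delta u)\cdot\delta\eta|\le c\,\vartheta(x)|u(x)|\big(|u(x)|^{p-1}+|u(y)|^{p-1}\big).
\]
Since $\Tail(u;0,1)\le1$, we arrive at
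\begin{equation}\label{cacc}
\iint_{B_\rho\times B_\rho}K(\vartheta(x)+\vartheta(y))|\delta u|^p\dd x\dd y\le\frac C{(R-\rho)^{n+p}}\int_{B_R\cap\{|u|>k\}}(|u|^p+|u|)\dd x .
\end{equation}
Taking $k=0$ proves the energy bound.

For the supremum, by homogeneity it suffices to show that $|u|\le2$ in $B_1$ when $\mathcal M(u;0,1)$ is small in terms of $n,s,p,L$. For $j\ge0$, put $k_j=2-2^{-j}$, $R_j=1+2^{-j-1}$, and
\[
Y_j=\int_{B_{R_j}\cap\{|u|>k_j\}}|u|^p\dd x,\qquad w=\Big(|u|-\frac{k_j+k_{j+1}}2\Big)_+ .
\]
Apply \eqref{cacc} with $k=k_j$, $R=R_j$ and $\rho=R_{j+1}$. As $\vartheta\ge c2^{-j}$ on $\{w>0\}$, we get
\[
\|w\|^p_{W^{s,p}(B_{R_{j+1}})}\le C2^{j(n+p+1)}Y_j .
\]
Moreover, $|B_{R_{j+1}}\cap\{w>0\}|\le Y_j$, and $|u|\le c2^jw$ on $\{|u|>k_{j+1}\}$. The H\"older and Sobolev inequalities then yield
\[
Y_{j+1}\le C2^{j(n+2p+1)}Y_j^{2-p/p^*}.
\]
Hence $Y_j\to0$ if $Y_0$ is small enough, which is the claim.
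\end{proof}

\section{H\"older continuity}\label{s:hol}

We now prove Theorem \ref{main} and Theorem \ref{sys}(i). It is enough to establish \eqref{osc}, since H\"older continuity follows by moving the center. By scaling, we take $x_0=0$, $r=1$ and $\mathcal M(u;0,1)\le1$. In view of Lemma \ref{bdd}, only small $\varrho$ matter.

\subsection{The exponent $cL^{-1/\kappa}$}
This argument works for all $n,s,p,N$, with $\kappa$ as in \eqref{kappa}. It proves the first assertion of Theorem \ref{sys}(i), and Theorem \ref{main} for $sp<n$.

Fix $\tau=\tau(s,p)\in(0,1/2]$ with $4^{p-1}\tau^{sp}\le1/2$. Let
\[
\eps=c_2L^{-1/\kappa},\qquad\theta=1-\eps/12,
\]
where $c_2=c_2(n,s,p)\le1/8$ will be chosen below. After dividing $u$ by a constant $C$, we may assume that $|u|\le1$ in $B_1$ and $\Tail(u;0,1)^{p-1}\le\eps^\kappa$.

We construct points $z_0=0,z_1,z_2,\dots$ in $\R^N$ such that
\begin{equation}\label{balls}
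|u-z_i|\le\theta^i\ \text{ in }B_{\tau^i},\qquad|z_{i+1}-z_i|\le\frac{\eps\theta^i}6=2(\theta^i-\theta^{i+1}).
\end{equation}
This implies \eqref{osc} with $\alpha=\eps/(12\log(1/\tau))$.

Suppose that $z_0,\dots,z_j$ have been found, and put
\[
u_j(y)=\theta^{-j}(u(\tau^jy)-z_j),\qquad m_j=(|u_j|-1)_+ .
\]
Then $|u_j|\le1$ in $B_1$. By \eqref{balls} we have $|z_j-z_i|\le2(\theta^i-\theta^j)$ for $i\le j$. Therefore
\begin{align*}
m_j&\le3(\theta^{-l}-1)\le4^l\eps&&\text{in }B_{\tau^{-l}},\quad1\le l\le j,\\
m_j(y)&\le4^j\big(\eps+m_0(\tau^jy)\big)&&\text{for }|y|\ge\tau^{-j}.
\end{align*}
We also have $H(m_0)\le2|u|^{p-1}$, $H(\eps)\le2\eps^\kappa$, and $H(ab)\le a^{p-1}H(b)$ for $a\ge1$. Summing over annuli, we obtain
\[
\int_{\R^n\setminus B_1}\frac{H(m_j)}{|y|^{n+sp}}\dd y\le c\,\eps^\kappa\sum_{l=1}^j4^{l(p-1)}\tau^{(l-1)sp}+c\,\eps^\kappa4^{j(p-1)}\tau^{jsp}\le c\,\eps^\kappa .
\]
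The last constant does not depend on $j$, $L$ or $c_2$. If $c_2$ is small, $u_j$ thus satisfies \eqref{small}. Lemma \ref{shrink} provides a point $z$, and $z_{j+1}=z_j+\theta^jz$ completes the induction. \qed

\subsection{The case $sp=n$}
Here $N\ge1$ is arbitrary. For $k\ge0$, put $r_k=2^{-k}$, $B^k=B_{r_k}$, and
\[
E_k=\iint_{B^k\times B^k}K|\delta u|^p\dd x\dd y,\qquad e_k=E_k-E_{k+1}.
\]
Let $a_k$ be the mean of $u$ over $B^k\setminus B^{k+1}$. Jensen's inequality and the lower bound in \eqref{K} give
\begin{equation}\label{poin}
\int_{B^k}|u-a_k|^p\dd x\le c\,r_k^{sp}e_k .
\end{equation}
Test \eqref{weak} with $\eta=\phi(u-a_k)$, where $\phi=\psi(\cdot/r_k)$. For $\phi(x)\ge\phi(y)$, write $\delta\eta=\phi(y)\delta u+(u(x)-a_k)\delta\phi$. We obtain
\[
E_{k+1}\le2\int_{B_{3r_k/4}}\int_{\R^n\setminus B^{k+1}}K|\delta u|^{p-1}|u(x)-a_k|\,|\delta\phi|\dd y\dd x .
\]
By Lemma \ref{bdd} and the bound on the tail, the region $y\notin B_1$ contributes at most $Cr_k^n$. For $0\le j\le k$ and $x\in B_{3r_k/4}$, we have
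\[
\int_{B^j\setminus B^{j+1}}K|\delta\phi|^p\dd y\le cLr_j^{-sp}.
\]
By H\"older's inequality and \eqref{poin}, the region $y\in B^j\setminus B^{j+1}$ thus contributes at most
\[
c\,e_j^{1-1/p}\big(L2^{-(k-j)sp}e_k\big)^{1/p}\le cL^{1/p}2^{-(k-j)s}(e_j+e_k).
\]
Adding $e_k$ to both sides, we conclude that
\[
E_k\le cL^{1/p}\sum_{j=0}^k2^{-(k-j)s}e_j+C2^{-kn}.
\]
Let $0<\beta\le s/2$ and $S_l=\sum_{k=0}^l2^{\beta k}E_k$. The last estimate and a summation by parts give
\[
S_l\le cL^{1/p}\sum_{j=0}^l2^{\beta j}e_j+C\le cL^{1/p}(E_0+\beta S_l)+C .
\]
Choose $\beta$ to be a small multiple of $L^{-1/p}$. Since $E_0\le C$, we get $S_l\le C$ for all $l$. By \eqref{poin} and $sp=n$,
\[
\fint_{B^k}|u-a_k|^p\dd x\le Cr_k^\beta .
\]
The same argument applies around every $x\in B_{1/2}$, because $\mathcal M(u;x,1/2)\le c$. Campanato's criterion now gives \eqref{osc} with $\alpha=\beta/p$. \qed

\subsection{The case $sp>n$}
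Now $N=1$, and $u$ is continuous by Morrey's inequality. Put
\[
T_\pm(r):=r^n\int_{\R^n}\frac{u_\pm^{p-1}(y)}{(r+|y|)^{n+sp}}\dd y .
\]
We first show that, at a zero of $u$, each phase controls the other.

\begin{lemma}\label{phases}
Let $sp>n$, and let $u$ be a scalar weak solution in $B_r$ with $u(0)=0$. Then
\[
r^{n-sp}\sup_{B_{r/2}}|u|^{p-1}+T_+(r)+T_-(r)\le C\min\{T_+(r),T_-(r)\}.
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$ and write $T_\pm=T_\pm(1)$. For $a\le0\le b$, put $u_{a,b}=\max\{a,\min\{u,b\}\}$. Apply Lemma \ref{flux} to $u-t$ and integrate over $t\in(a,b)$. A pair with $\delta u>0$ is counted for a set of $t$ of length $\delta u_{a,b}\le\delta u$. Hence
\[
[u_{a,b}]^p_{W^{s,p}(B_{1/2})}\le C(b-a)(T_++|a|^{p-1}).
\]
Since $u_{a,b}(0)=0$, Morrey's inequality yields
\begin{equation}\label{trunc}
|u_{a,b}(x)|^p\le C|x|^{sp-n}(b-a)(T_++|a|^{p-1})\qquad\text{for }x\in B_{1/2}.
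\end{equation}
Taking $a=0$ and $b=u_+(x)$, we get $u_+^{p-1}\le CT_+$ in $B_{1/2}$.

Next, take $a=-k$ and $b=0$, where $k^{p-1}>T_+$. Then \eqref{trunc} shows that $u>-k$ in $B_\rho$, for some $\rho=\rho(n,s,p,L)\in(0,1/2]$. Lemma \ref{flux} for $u+k$, together with the lower bound in \eqref{K}, gives
\[
|B_\rho|\int_{\R^n}\frac{(u+k)_-^{p-1}}{(1+|y|)^{n+sp}}\dd y\le Ck^{p-1}.
\]
Thus $T_-\le Ck^{p-1}$. Letting $k^{p-1}\downarrow T_+$, we find $T_-\le CT_+$. The same estimates for $-u$ complete the proof.
\end{proof}

We return to the proof of \eqref{osc}. Subtracting a constant and using Lemma \ref{bdd}, we may assume that $u(0)=0$ and $T_\pm(1)\le C$. Consider the nondecreasing functions
\[
\mu_\pm(r):=\int_{B_r\cap\{\pm u\le0\}}\int_{\R^n}K(x,y)\,u_\pm^{p-1}(y)\dd y\dd x .
\]
For $r\le1/4$ we have
\begin{equation}\label{up}
\mu_\pm(r)\le cL\,T_\pm(r).
\end{equation}
Indeed, the pairs with $y\in B_{2r}$ contribute at most $cLT_\pm(4r)\le cLT_\pm(r)$. This follows from Lemma \ref{flux} for $\pm u$, rescaled to $B_{4r}$, with the names of $x$ and $y$ exchanged. For the other pairs one uses $|x-y|\ge(r+|y|)/3$.

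Put $r_i=2^{-i-2}$. For each $i\ge0$, choose a sign $\star_i\in\{+,-\}$ such that $\{\star_iu\le0\}$ fills at least half of $B_{r_i}\setminus B_{r_{i+1}}$. The lower bound in \eqref{K} gives
\begin{equation}\label{low}
T_{\star_i}(r_i)\le c\big(\mu_{\star_i}(r_i)-\mu_{\star_i}(r_{i+1})\big).
\end{equation}
Combining \eqref{up} and \eqref{low}, we obtain
\[
\mu_{\star_i}(r_{i+1})\le\theta\,\mu_{\star_i}(r_i),\qquad\theta:=1-\frac{c_3}L,
\]
for some $c_3=c_3(n,s,p)\in(0,1/2)$.

Fix $k\ge1$. One of the two signs, call it $\star$, occurs at least $k+1$ times among $\star_0,\dots,\star_{2k}$. Let $j\le2k$ be the index of its last occurrence. Then $\mu_\star(r_j)\le\theta^k\mu_\star(r_0)\le C\theta^k$, and \eqref{low} gives $T_\star(r_j)\le C\theta^k$.

By Lemma \ref{phases} and \eqref{up}, \emph{both} $\mu_+(r_j)$ and $\mu_-(r_j)$ are at most $C\theta^k$. Since $r_{2k}\le r_j$, estimate \eqref{low} with $i=2k$ gives $T_{\star_{2k}}(r_{2k})\le C\theta^k$. A second application of Lemma \ref{phases} yields
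\[
\sup_{B_{r_{2k}/2}}|u|^{p-1}\le Cr_{2k}^{sp-n}\theta^k\le Cr_{2k}^{sp-n+c_3/(2L)} .
\]
This is \eqref{osc} with $\alpha=\alpha_0+c_3/(2(p-1)L)$. The proofs of Theorem \ref{main} and Theorem \ref{sys}(i) are complete. \qed

\section{Optimality}\label{s:opt}

We choose the solution first. We then add to the standard kernel a nonnegative term that cancels the error.

\begin{proof}[Proof of Theorem \ref{opt}]
Fix $\bar\alpha=\bar\alpha(n,s,p)$ with $\alpha_0<\bar\alpha<\min\{1,sp/(p-1)\}$. Let $\alpha\in(\alpha_0,\bar\alpha]$, and put
\[
\beta:=\alpha(p-1)+n-sp\in(0,n),\qquad\ell:=\max\{2,p/(p-1)\}.
\]
Let $h$ be the odd function with $h'(t)=c(1/4-t^2)_+^{\ell-1}$ and $h(1/2)=1$. Define
\[
u(x):=|x|^\alpha h(x_n/|x|).
\]
Then $u=\pm|x|^\alpha$ in the cones $\Gamma_\pm=\{\pm x_n>|x|/2\}$. We have $|\delta u|\le c\max\{|x|,|y|\}^{\alpha-1}|x-y|$ and $\alpha p+n-sp>0$, so $u\in W^{s,p}_{\rm loc}(\R^n)$. The tails of $u$ are finite because $\alpha(p-1)<sp$.

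\emph{Step 1: the error.} We claim that the integrals
\[
f_\eps(x):=\int_{\{|x-y|>\eps\}}J(u(x)-u(y))\,|x-y|^{-n-sp}\dd y
\]
converge to a limit $f(x)$ as $\eps\downarrow0$, and that
\begin{equation}\label{err}
|f_\eps(x)|\le c|x|^{\beta-n},
\end{equation}
with $c$ independent of $\alpha$ and $\eps$.

By scaling, let $|x|=1$. The region $|x-y|\ge1/2$ contributes at most $c$. For $|z|<1/2$, write $u(x+z)-u(x)=g\cdot z+R(z)$, where $g=Du(x)\ne0$. Since $J(g\cdot z)$ is odd in $z$, it suffices to show that
\begin{equation}\label{tay}
|J(g\cdot z+R(z))-J(g\cdot z)|\le c|z|^p\,\Theta(z/|z|),\qquad\|\Theta\|_{L^1(S^{n-1})}\le c .
\end{equation}
For $p\ge2$ this holds with $\Theta=1$, because $h\in C^{1,1}$.

Let $p<2$, and put $d(y)=(1/4-y_n^2/|y|^2)_+$. On $1/2\le|y|\le3/2$, the function $d$ is Lipschitz and $|D^2u|\le c(\alpha+d^{\ell-2})$. Moreover, $|g|^2=\alpha^2h^2+(1-x_n^2)(h')^2$, so $|g|\ge c(\alpha+d^{\ell-1}(x))$. As $(\ell-1)(2-p)=\ell-2$ and $\alpha\le\alpha^{2-p}$, it follows that
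\[
|R(z)|\le c|g|^{2-p}|z|^2+c|z|^\ell .
\]
Now use $|J(a+b)-J(a)|\le c\min\{|a|^{p-2}|b|,|b|^{p-1}\}$ and $\ell(p-1)=p$. We obtain \eqref{tay} with $\Theta(e)=1+|e\cdot g/|g||^{p-2}$, which is integrable because $p>1$. This proves the claim.

The limit $f$ is odd and homogeneous of degree $\beta-n$.

\emph{Step 2: a flux that cancels the error.} Let $\omega$ be the surface measure of $\Gamma_+\cap S^{n-1}$; for $n=1$ we use the counting measure. Put
\[
b=\frac1\omega\int_{S^{n-1}}f_+=\frac1\omega\int_{S^{n-1}}f_-,\qquad\theta=\frac1{\log2}\int_{1/4}^{1/2}t^{\beta-1}\dd t,\qquad A=\frac{b\theta}{1-\theta}.
\]
Since $\theta\le2^{-\beta}$, we have $0\le A\le c/\beta$. Define $g_\pm=f_\pm+A|x|^{\beta-n}\one_{\Gamma_\pm}\ge0$, and
\[
G(x,y)=\frac{\one_{\{2|x|<|y|<4|x|\}}}{\omega\,|y|^n\log2}\Big(g_-(x)\one_{\Gamma_-}(y)-g_+(x)\one_{\Gamma_+}(y)\Big).
\]
With $\chi=\one_{\Gamma_+}-\one_{\Gamma_-}$, integration in polar coordinates gives
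\begin{align*}
\int_{\R^n}G(x,y)\dd y&=-f(x)-A|x|^{\beta-n}\chi(x),\\
\int_{\R^n}G(y,x)\dd y&=-(b+A)\theta\,|x|^{\beta-n}\chi(x).
\end{align*}
Since $(b+A)\theta=A$, the antisymmetric function $F(x,y)=G(x,y)-G(y,x)$ satisfies
\begin{equation}\label{cancel}
\int_{\R^n}F(x,y)\dd y=-f(x),\qquad\int_{\R^n}|F(x,y)|\dd y\le\frac c\beta|x|^{\beta-n}.
\end{equation}

\emph{Step 3: the kernel.} If $y\in\Gamma_\pm$ and $2|x|<|y|<4|x|$, then
\[
\pm(u(y)-u(x))\ge(2^\alpha-1)|x|^\alpha\ge c\,\alpha|x|^\alpha .
\]
Thus $F$ has the sign of $\delta u$ wherever $F\ne0$. Let $K_1=F/J(\delta u)$ on that set, and $K_1=0$ elsewhere. Then $K_1$ is symmetric, and
\[
0\le K_1(x,y)\le\frac{c}{\alpha^{p-1}\beta}\,|x-y|^{-n-sp}.
\]
Hence $K=|x-y|^{-n-sp}+K_1$ satisfies \eqref{K} whenever
\begin{equation}\label{law}
\alpha^{p-1}\big(\alpha(p-1)+n-sp\big)\ge\frac{c_4}L,
\end{equation}
for a suitable $c_4=c_4(n,s,p)$.

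Let $\eta\in C_c^\infty(\R^n)$. The integral in \eqref{weak}, restricted to $|x-y|>\eps$, equals
\[
2\int_{\R^n}\eta(x)\Big(f_\eps(x)+\int_{\{|x-y|>\eps\}}F(x,y)\dd y\Big)\dd x .
\]
Since $\beta>0$, the function $|x|^{\beta-n}$ is locally integrable. By \eqref{err}, \eqref{cancel} and dominated convergence, the expression above tends to $0$ as $\eps\downarrow0$. By density, $u$ is a weak solution in $\R^n$.

Finally, take $\alpha=\alpha_0+c_1L^{-\gamma}$. In the cases $sp<n$, $sp=n$ and $sp>n$, the left side of \eqref{law} is at least, respectively,
\[
\frac{(n-sp)c_1^{p-1}}L,\qquad\frac{(p-1)c_1^p}L,\qquad\frac{(p-1)\alpha_0^{p-1}c_1}L .
\]
So \eqref{law} holds if $c_1$ is large. For $L\ge L_0$ we also have $\alpha\le\bar\alpha$.
\end{proof}

\begin{rem}
The exponent is also optimal in the smaller class $W^{s,p}(\R^n)$ used in \cite{DKP}. Let $L\ge2$. Multiply $u$ by a smooth cut-off function that equals $1$ in $B_2$ and is supported in $B_3$. This creates a bounded error in $B_1$.

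Next add $M\varphi(x)-M\varphi(-x)$, where $\varphi\ge0$ is a nonzero smooth function supported in $B_1(x_1)$ and $|x_1|$ is large. On $B_1\times B_1(\pm x_1)$, and symmetrically, replace $K$ by $a_\pm(x)|x-y|^{-n-sp}$. The error in $B_1$ becomes
\[
O(1)+a_-(x)I_-(x)-a_+(x)I_+(x).
\]
Here $I_\pm\to\infty$ uniformly as $M\to\infty$, and $I_+/I_-$ is close to $1$. For large $M$, a measurable choice of $a_\pm(x)\in[1,2]$ makes the error vanish. The new function belongs to $W^{s,p}(\R^n)$, solves an equation in $B_1$ with a kernel satisfying \eqref{K}, and equals $u$ there.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sys}{\rm(ii)}]
Identify $\R^2$ with $\mathbb C$. For small $\alpha>0$, let $u(x)=|x|^{\alpha-1}x$ and $\beta=\alpha(p-1)+2-sp$. As before, $u\in W^{s,p}_{\rm loc}(\R^2)$ and $u$ has finite tails. Since $p>2$, the bound \eqref{err} holds by Taylor's formula. By symmetry,
\[
P.V.\int_{\R^2}J(\delta u)|x-y|^{-2-sp}\dd y=b(\alpha)|x|^{\beta-3}x,\qquad b(\alpha)\in\R .
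\]
After subtracting the odd linear term near $x$, dominated convergence shows that $b$ is continuous at $\alpha=0$. For $\alpha=0$ we have $|u|=1$. Taking the scalar product with $u(x)$ at $x=1$ then gives
\[
b(0)=\frac12\int_{\R^2}|\delta u|^p|1-y|^{-2-sp}\dd y\in(0,\infty).
\]
Hence $0<b(\alpha)\le c$ for small $\alpha$.

Let $S$ be the set of pairs $(x,y)$ that form an angle less than $\vartheta$ and for which $|x|/|y|$ or $|y|/|x|$ lies in $(2,4)$. Again by symmetry,
\[
\int_{\R^2}\one_S(x,y)J(\delta u)|x-y|^{-2-sp}\dd y=-Q|x|^{\beta-3}x,\qquad Q\in\R .
\]
To compute $Q$, take $x=1$ and $y=\rho e^{i\varphi}$, and substitute $\rho\mapsto1/\rho$ in the region $\rho<1$. This gives
\[
Q=\int_{-\vartheta}^\vartheta\int_2^4\frac{|1-\rho^\alpha e^{i\varphi}|^{p-2}}{|1-\rho e^{i\varphi}|^{2+sp}}\Big[(\rho^\alpha-1)(1-\rho^{-\beta})-(1-\cos\varphi)(\rho^\alpha+\rho^{-\beta})\Big]\rho\dd\rho\dd\varphi .
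\]
Choose $\vartheta$ to be a small multiple of $\sqrt\alpha$. Since $\beta\ge2-sp>0$, the bracket is then at least $c\alpha$. Also $|1-\rho^\alpha e^{i\varphi}|\ge|\sin\varphi|$. Therefore $Q\ge c\,\alpha^{(p+1)/2}$.

As in Step 3 above, $u$ is a weak solution in $\R^2$ for the kernel
\[
K=\Big(1+\frac{b(\alpha)}Q\one_S\Big)|x-y|^{-2-sp}.
\]
This kernel satisfies \eqref{K} when $L\ge c\,\alpha^{-(p+1)/2}$. Taking $\alpha=c_1L^{-2/(p+1)}$, with $c_1$ large and then $L$ large, finishes the proof.
\end{proof}

\end{document}
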